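\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\title{\bf Monotonicity of the Delaunay period and the fractional Yamabe problem on $S^1\times S^{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We prove that the period is strictly monotone along the branch of Delaunay solutions of the fractional Yamabe equation of order $2\gamma$ which bifurcates from the cylinder. This holds for every real $1\le\gamma<n/2$, and for every $0<\gamma<1$ when $n\ge44$. The solutions on the branch have Morse index one and are nondegenerate up to translations. Together with the known classification of singular solutions, this gives the complete list of conformal metrics of constant $Q^\gamma$-curvature on $S^1\times S^{n-1}$, for the GJMS operators of all orders below $n$ and, when $n\ge44$, for all $\gamma\in(0,1)$. The list is the exact analogue of the one found by Schoen for the scalar curvature.

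\bigskip
\centerline{\bf AMS subject classification: 53C18, 53C21, 35R11, 35B32, 34C25.}

\tableofcontents

\section{Introduction and statement of the results}

Conformally covariant operators of fractional order arose from scattering theory \cite{gz}, \cite{cg}, and much of the work on them concerns the existence of metrics of constant curvature, see \cite{gq}, \cite{kmw}, \cite{mn1}, \cite{mn2}. Once a solution is known to exist, one would like to know all solutions. In this paper we address this question on the conformal infinity $S^1\times S^{n-1}$.

\medskip\noindent
We first describe the setting. A Poincar\'e-Einstein manifold $(X^{n+1},g^+)$ satisfies $Ric_{g^+}=-ng^+$ and is such that $\rho^2g^+$ extends to a metric on the compact manifold $\overline X=X\cup M$, where $\rho$ is a defining function of the boundary $M^n$. The conformal class $[h]$ induced on $M$ is the conformal infinity. For $0<\gamma<n/2$ we put
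\[
\alpha=\frac n2-\gamma,\qquad \beta=\frac n2+\gamma,\qquad p=\frac{\beta}{\alpha}=\frac{n+2\gamma}{n-2\gamma}.
\]
The scattering operator of $-\Delta_{g^+}-\alpha\beta$ defines the fractional conformal Laplacian $P^\gamma_h$, which is a GJMS operator when $\gamma$ is an integer. The metric $w^{2/\alpha}h$ has constant $Q^\gamma$-curvature if and only if
\begin{equation}\label{yam}
P_h^\gamma w=c\,w^p,\qquad w>0,
\end{equation}
for some constant $c$. Solving \eqref{yam} is the fractional Yamabe problem of Gonz\'alez-Qing \cite{gq}. On locally flat conformal infinities, Mayer-Ndiaye \cite{mn1} derived sharp expansions of the Green's function of $P_h^\gamma$ and used them in \cite{mn2} to produce a solution.

\medskip\noindent
After the sphere, the simplest locally flat conformal infinity is
\[
M_L=(\R/L\Z)\times S^{n-1},\qquad h=dt^2+g_{S^{n-1}},
\]
which bounds the quotient $X_L$ of $\mathbb H^{n+1}$ by a translation of length $L$. Here $P^\gamma_h$ is induced by $(-\Delta)^\gamma$ on $\R^n\setminus\{0\}$, with $t=\log|x|$. On functions of $t$ it acts as a positive multiple of $\Theta(-\partial_t^2)$, where
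\[
\Theta(\xi^2)=\frac{\Gamma(\alpha/2)^2}{\Gamma(\beta/2)^2}\,
\left|\frac{\Gamma\big((\beta+i\xi)/2\big)}{\Gamma\big((\alpha+i\xi)/2\big)}\right|^2,
\]
see \cite{dg}. This is the Mellin transform of the Riesz potential, and it is valid for all $0<\gamma<n/2$. We are thus led to the equation
\begin{equation}\label{eq}
\Theta(-\partial_t^2)\,v=v^p,\qquad v>0\ \text{ on }\R .
\end{equation}
Its nonconstant periodic solutions are called Delaunay solutions. We denote by $\cD$ the set of all of them, with the topology given by convergence of the least period and uniform convergence of the profile rescaled to a fixed period. The constant solution $v=1$ loses stability at the period
\[
L_0=2\pi/\xi_0,\qquad\text{where }\ \xi_0>0,\quad \Theta(\xi_0^2)=p.
\]

\medskip\noindent
For $\gamma=1$, equation \eqref{eq} is a second order ODE and $L_0=2\pi/\sqrt{n-2}$. Schoen \cite{sc} described all solutions on $M_L$ in this case. His description rests on two facts: the Delaunay solutions form a single family, and the period is strictly monotone along that family.

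\medskip\noindent
For $\gamma\ne1$, Delaunay solutions of large period were constructed by DelaTorre-del Pino-Gonz\'alez-Wei \cite{dpgw} when $\gamma<1$ and by Jin-Xiong \cite{jx} in general. The first of the two facts has recently been established in many cases. We shall use it in the following form.

\begin{itemize}
\item[\bf (A)] {\it Modulo translations, $\cD$ is a single one-parameter family, along which the profile and the least period vary continuously. In particular $\cD$ is connected.}
\end{itemize}
This follows from the classification of singular solutions by Frank-K\"onig \cite{fk} for $\gamma=2$, by K\"onig \cite{ko} for all integers $\gamma$, and by Jin-Liao-Xiong \cite{jlx} for $0<\gamma<1$. For the range of orders in the last case see also the remark closing the introduction of Andrade-DelaTorre-do \'O-Ratzkin-Wei \cite{and}, who treated $\gamma$ close to $1$. For $\gamma=1/2$ see also Bogo \cite{bo}.

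\medskip\noindent
These works parametrize the family by the necksize $\min v$ or by a Hamiltonian. That does not tell how many solutions have a given period, which is what \eqref{yam} on $M_L$ asks. We know of no proof of the second fact for any $\gamma\ne1$. The classical criteria for monotonicity of a period \cite{ch}, \cite{sch} start from a quadrature formula, and \eqref{eq} has none. We prove the second fact under the hypothesis
\begin{equation}\label{H}
1\le\gamma<\frac n2,\qquad\text{or}\qquad 0<\gamma<1\ \text{ and }\ n\ge44.
\end{equation}

\begin{thm}\label{t1}
Assume \eqref{H}. There is a smooth curve $L\mapsto v_L$, $L\in(L_0,\infty)$, of solutions of \eqref{eq} with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $v_L$ is even, has least period $L$ and satisfies $v_L'<0$ on $(0,L/2)$. Moreover $v_L\to1$ as $L\downarrow L_0$.
\item On $L$-periodic functions, the operator $\Theta(-\partial_t^2)-pv_L^{p-1}$ has Morse index one, and its kernel is spanned by $v_L'$.
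\item The translates of the functions $v_L$ form a connected component of $\cD$.
\end{enumerate}
\end{thm}

\noindent
So the branch bifurcating from the cylinder never turns, and it attains each period $L>L_0$ exactly once. The proof does not use (A). Combining the two, we obtain the whole solution set of \eqref{yam} on $M_L$.

\begin{thm}\label{t2}
Let $\gamma<n/2$ be a positive integer, or let $0<\gamma<1$ and $n\ge44$. Then for every $L>0$ the positive smooth solutions of \eqref{yam} on $M_L$ are, up to constant factors and translations in $t$,
\[
1\qquad\text{and}\qquad v_{L/k},\quad k\in\Z,\quad 1\le k<L/L_0 .
\]
There are exactly $\lceil L/L_0\rceil$ of them. The only one which can minimize the fractional Yamabe quotient is $1$ if $L\le L_0$, and $v_L$ if $L>L_0$.
\end{thm}

\begin{rem}
We do not settle the case $0<\gamma<1$, $n\le43$. The dimension enters only through the estimates of Subsection \ref{small}, whose constants are not optimized. For non-integer $\gamma>1$, Theorem \ref{t1} is unconditional, and the conclusion of Theorem \ref{t2} holds whenever (A) does.
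\end{rem}

\noindent
To prove Theorem \ref{t1} we follow the scheme of Frank-Lenzmann \cite{fl} for ground states on the line: an element of the kernel changes sign once, orthogonality relations exclude it, and the solution is then continued. One of their relations comes from scaling, which is not available on the circle. We replace it by relations obtained from the test functions $1$ and $v''$. They are conclusive provided that
\begin{equation}\label{key}
(\log v)''<\sigma\,\frac{v^{-p}-v^{-1}}{p-1}\quad\text{ on }(0,L/2)\quad\text{ for some }\sigma>0.
\end{equation}
The main task is to prove this local inequality for solutions of a nonlocal equation. For $\gamma\ge1$ we exhibit a class of functions, defined by a monotonicity property of $v'''/v'$, which is preserved both by the Green's operator and by all powers. The first invariance rests on total positivity in the sense of \cite{ka}. For $\gamma<1$ we use Bernstein functions to trap $v''$ between two second order equations.

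\medskip\noindent
The paper is organized as follows. Section \ref{not} fixes the notation and factorizes the Green's operator. In Section \ref{crit} we show that \eqref{key} rules out degeneracy. Section \ref{shape} proves \eqref{key}, for $\gamma\ge1$ in Subsection \ref{large} and for $\gamma<1$ in Subsection \ref{small}. In Section \ref{last} we construct the curve and prove the two theorems.

\section{Notations and preliminaries}\label{not}

In this section we collect the elementary properties of \eqref{eq}. All functions of $t$ are $L$-periodic, and $\ell=L/2$. Even and odd functions are identified with their restrictions to $(0,\ell)$. A function $w$ on $(0,\ell)$ \emph{crosses upwards} if for some $s\in[0,\ell]$ we have $w\le0$ on $(0,s)$ and $w\ge0$ on $(s,\ell)$. A function is \emph{unimodal} if it is smooth, positive and even, and its derivative is negative on $(0,\ell)$.

\medskip\noindent
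Put $\alpha_j=\alpha+2j$ and $\beta_j=\beta+2j$. The product formula for the Gamma function gives
\begin{equation}\label{prod}
\Theta(x)=\prod_{j\ge0}\frac{1+x/\alpha_j^2}{1+x/\beta_j^2}.
\end{equation}
This function increases from $0$ to $\infty$ on $(-\alpha^2,\infty)$, equals $1$ at $0$, and grows like $x^\gamma$. We write $\Theta$ also for the operator $\Theta(-\partial_t^2)$, and $G$ for its inverse. For $\lambda>0$ let $R_\lambda=(1-\lambda^{-2}\partial_t^2)^{-1}$. On $(0,\ell)$ it has the symmetric positive kernel
\begin{equation}\label{ker}
R_\lambda(t,s)=\frac{\lambda\,\mathrm c(\lambda s)\,\mathrm c(\lambda(\ell-t))}{\sinh\lambda\ell}\qquad(s\le t),
\end{equation}
where $\mathrm c=\cosh$ for even functions and $\mathrm c=\sinh$ for odd functions.

\medskip\noindent
If $0<\gamma<1$, then $\alpha_j<\beta_j<\alpha_{j+1}$. Since the zeros and poles in \eqref{prod} interlace, the partial fraction expansions have positive coefficients:
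\begin{equation}\label{pf}
\Theta(x)=1+\sum_j\frac{b_jx}{x+\beta_j^2},\qquad G=\sum_j g_jR_{\alpha_j},\qquad b_j,g_j>0,\quad\sum_jg_j=1.
\end{equation}
If $\gamma\ge1$ has integer part $k$, we split off the first $k$ zeros and obtain
\begin{equation}\label{fac}
G=R_{\alpha_{k-1}}\cdots R_{\alpha_1}N,\qquad N=R_\alpha\widetilde G .
\end{equation}
Here $\widetilde G$ is the identity if $\gamma=k$. Otherwise the remaining zeros and poles interlace, so $\widetilde G$ and its inverse have expansions of the form \eqref{pf}. In particular
\begin{equation}\label{mix}
\widetilde G=\sum_jg_jR_{\lambda_j},\qquad \lambda_j=\alpha_{k+j}>\alpha,\quad g_j>0,\quad\sum_jg_j=1.
\end{equation}
The functions $(x+\alpha^2)x/(x+\beta_j^2)$ are convex, and products of positive increasing convex functions are convex. Hence $\Theta$ is convex on $[0,\infty)$ when $\gamma\ge1$.

\medskip\noindent
In all cases $G1=1$, and $G$ has a positive kernel on the circle, as well as on odd functions on $(0,\ell)$. A solution of \eqref{eq} satisfies $v=G(v^p)$, so a nonconstant one has $\min v<1<\max v$. It also satisfies $v'=G(pv^{p-1}v')$. Therefore an even nonconstant solution which is nonincreasing on $(0,\ell)$ is unimodal.

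\medskip\noindent
For an even solution $v$ consider the eigenvalue problem
\begin{equation}\label{eig}
\Theta w=\Lambda\, v^{p-1}w .
\end{equation}
With $w=v\varphi$ it reads $\cT\varphi=\varphi/\Lambda$, where $\cT\varphi=G(v^p\varphi)/v$ is compact, self-adjoint and nonnegative on $L^2(v^{p+1}dt)$. By the Perron-Frobenius theorem the lowest even eigenvalue is $1$, with $w=v$. If $v$ is unimodal, the lowest odd eigenvalue is $p$, with $w=v'$. Both are simple. We denote by $\Lambda(v)$ the second even eigenvalue, and put
\[
\cL=\Theta-pv^{p-1}.
\]
Thus for unimodal $v$, the operator $\cL$ has Morse index one and kernel $\R v'$ if and only if $\Lambda(v)>p$.

\section{A criterion for nondegeneracy}\label{crit}

In this section we prove that \eqref{key} excludes $\Lambda(v)=p$. We first count the sign changes of an eigenfunction and then apply the orthogonality relations.

\subsection{Sign changes}

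\begin{lem}\label{tp}
Let $\gamma\ge1$. The operators $R_\lambda$, $N$ and $G$, acting on even or on odd functions, preserve the property of crossing upwards.
\end{lem}

\begin{proof}
Let $K$ be the kernel of $R_\lambda$ or of $N$ on $(0,\ell)$. We claim that $\partial_s\log K(t,s)$ is nondecreasing in $t$. Granting this, $K(t,s)/K(t,s_0)$ is nondecreasing in $t$ for $s>s_0$ and nonincreasing in $t$ for $s<s_0$. So if $w$ crosses upwards at $s_0\in(0,\ell)$, then $Kw(t)/K(t,s_0)$ is nondecreasing, and $Kw$ crosses upwards. If $w$ has one sign, so does $Kw$. The statement for $G$ then follows from \eqref{fac}.

For $R_\lambda$ the claim is read off from \eqref{ker}: the derivative is a negative constant for $t<s$ and a positive constant for $t>s$. It remains to treat $N$ when $\gamma$ is not an integer. We have
\[
N=\sum_jg_jR_\alpha R_{\lambda_j},\qquad R_\alpha R_\lambda=\frac{\lambda^2R_\alpha-\alpha^2R_\lambda}{\lambda^2-\alpha^2}.
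\]
The kernels $R_\alpha R_{\lambda_j}$ are positive and of class $C^1$, with first derivatives bounded uniformly in $j$. Hence $N(t,s)$ is positive and $C^1$, also across the diagonal. For $s<t$, formula \eqref{ker} gives
\[
N(t,s)=R_\alpha(t,s)\big(A-B(t,s)\big),\qquad B(t,s)=\sum_jd_j\,r_j(s)\,r_j(\ell-t),
\]
with constants $A,d_j>0$ and $r_j(s)=\mathrm c(\lambda_js)/\mathrm c(\alpha s)$. The functions $r_j$ are positive and increasing, so $B_s\ge0$, $B_t\le0$ and $B_{ts}\le0$. Therefore
\[
\partial_t\partial_s\log N=-\frac{B_{ts}}{A-B}-\frac{B_tB_s}{(A-B)^2}\ge0 .
\]
By symmetry the same holds for $s>t$. Since $\partial_s\log N$ is continuous, the claim follows.
\end{proof}

\begin{lem}\label{osc}
Let $0<\gamma<n/2$ and $n\ge2$, and let $v$ be a unimodal solution with $\Lambda(v)=p$. Then there is an even function $w\ne0$ with $\cL w=0$ which crosses upwards.
\end{lem}

\begin{proof}
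Suppose first that $\gamma\ge1$. If $\varphi$ is even and nondecreasing on $(0,\ell)$, then by Lemma \ref{tp} the function $\cT\varphi-c=G(v^p(\varphi-c))/v$ crosses upwards for every $c\in\R$. So $\cT\varphi$ is nondecreasing. The nondecreasing functions of mean zero in $L^2(v^{p+1}dt)$ span a dense subspace of the even functions of mean zero. Hence one of them, $\varphi$, has a nonzero projection $\varphi_\infty$ onto the eigenspace of the eigenvalue $1/p$. This is the largest eigenvalue of $\cT$ on that space, so $(p\cT)^j\varphi\to\varphi_\infty$. Thus $\varphi_\infty$ is nondecreasing, and we take $w=v\varphi_\infty$.

\smallskip
For $\gamma<1$ we use the nodal domain argument of \cite{fl}. The spectrum of $-\Delta_{g^+}$ on $X_L$ starts at $n^2/4>\alpha\beta$. By the extension theorem of \cite{cg}, as stated in \cite[Theorem A]{kmw}, there are an $O(n)$-invariant defining function $\rho$ and a constant $\kappa>0$ such that
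\[
\int_0^Lw\,\Theta w\,dt=\int_0^Lw^2dt+\kappa\min_{W|_{M_L}=w}\int_{X_L}\rho^{1-2\gamma}|\nabla W|^2,
\]
where the last integral is taken in the metric $\rho^2g^+$. The minimizer is $O(n)$-invariant and solves $\mathrm{div}(\rho^{1-2\gamma}\nabla W)=0$. It is continuous on $\overline{X_L}$ when $w$ is smooth. For invariant $W$ with trace $w$ put
\[
\cQ(W)=\kappa\int_{X_L}\rho^{1-2\gamma}|\nabla W|^2+\int_0^L(1-pv^{p-1})w^2dt .
\]
All eigenvalues of \eqref{eig} except the first are at least $p$. So $\cQ(W)\ge0$ whenever $\int wv^p=0$, and equality forces $W$ to be the minimizing extension of $w$.

Now let $w\ne0$ be even with $\cL w=0$, and let $W$ be its minimizing extension. We view $W$ as a function on the closed annulus $\overline{X_L}/O(n)$. If neither $w$ nor $-w$ crosses upwards, then by evenness $w$ has alternating signs at four cyclically ordered points of the boundary circle. By the Jordan curve theorem, $\{W\ne0\}$ then has at least three components $\Omega_1,\Omega_2,\Omega_3$ which meet that circle. Testing the equation with $W_i=W\mathbf 1_{\Omega_i}$ gives $\cQ(W_i)=0$. Choose a nontrivial combination $\widetilde W$ of $W_1$ and $W_2$ whose trace is orthogonal to $v^p$. Then $\cQ(\widetilde W)=0$, so $\widetilde W$ solves the extension equation. It vanishes on $\Omega_3$, which contradicts unique continuation in the interior.
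\end{proof}

\subsection{The orthogonality relations}

\begin{pro}\label{nd}
If a unimodal solution $v$ satisfies \eqref{key}, then $\Lambda(v)\ne p$.
\end{pro}

\begin{proof}
From \eqref{eq} and its second derivative we get
\[
\cL v=(1-p)v^p,\qquad \cL1=1-pv^{p-1},\qquad \cL v''=p(p-1)v^{p-2}v'^2 .
\]
Suppose that $\Lambda(v)=p$. Let $w$ be given by Lemma \ref{osc}, crossing upwards at $s$. As $\cL$ is self-adjoint, $w$ is orthogonal to the three functions above. Hence it is orthogonal to $v^p$ and to $v^pJ$, where
\[
J=\frac12\Big(\frac{v'}{v}\Big)^2+\frac{\sigma}{p(p-1)}\Big(v^{-p}-\frac pv\Big).
\]
By \eqref{key},
\[
J'=\frac{v'}{v}\Big[(\log v)''-\sigma\,\frac{v^{-p}-v^{-1}}{p-1}\Big]>0\qquad\text{on }(0,\ell).
\]
So $wv^p\,(J-J(s))$ is nonnegative on $(0,\ell)$ and not identically zero. Its integral vanishes, which is a contradiction.
\end{proof}

\section{The shape of the solutions}\label{shape}

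In this section we prove \eqref{key}. The two ranges of $\gamma$ need different arguments. In each of them we work in a class $\cC$ of unimodal functions which is preserved by $u\mapsto G(u^p)$.

\subsection{The case $\gamma\ge1$}\label{large}

Let $\cC$ be the set of unimodal functions $u$ for which
\begin{equation}\label{class}
\min\{u'''/u',\,0\}\quad\text{is nondecreasing on }(0,\ell).
\end{equation}
This condition is unchanged if we multiply $u$ by a positive constant or rescale $t$. It passes to $C^3$-limits which are unimodal. We shall use two reformulations of it.

First, \eqref{class} holds if and only if $-(u'''+\sigma u')$ crosses upwards for every $\sigma>0$.

Second, write $u'^2=E(u)$, where $E$ is defined on $[u_-,u_+]=[\min u,\max u]$. It is positive inside this interval and vanishes at its ends. Denoting derivatives in $u$ by dots, we have $\dot E=2u''$ and $\ddot E=2u'''/u'$. So \eqref{class} says that for some $u_1\in[u_-,u_+)$
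\begin{equation}\label{classE}
\ddot E\ge0\ \text{ on }(u_-,u_1],\qquad \ddot E<0\ \text{ and }\ \dddot E\le0\ \text{ on }(u_1,u_+).
\end{equation}

\begin{lem}\label{inv}
The class $\cC$ is mapped into itself by $R_\lambda$, $N$ and $G$, and by $u\mapsto u^r$ for every $r>1$.
\end{lem}

\begin{proof}
The three operators commute with $\partial_t$ and have positive kernels on odd functions. So the first assertion follows from the first reformulation and Lemma \ref{tp}.

For the second assertion we may assume $1<r\le2$, since powers can be composed. For $f=u^r$ we have $f'^2=r^2u^{2r-2}E(u)$. Differentiating twice with respect to $f$ gives
\[
2\frac{f'''}{f'}=A(u):=\ddot E+(r-1)\Big(\frac{3\dot E}{u}-\frac{2(2-r)E}{u^2}\Big).
\]
It suffices to show that $A\ge0$ on $(u_-,u_1]$ and that $A$ is nonincreasing on $(u_1,u_+)$.

On $(u_-,u_1]$ the function $E$ is convex and $E(u_-)=0$. So $0\le E\le u\dot E$, which gives $A\ge0$.

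Let now $u>u_1$. By \eqref{classE} we have $\ddot E(z)\ge\ddot E(u)$ for $u_-<z<u$. Hence
\[
\dot E(z)\le\dot E(u)+|\ddot E(u)|\,(u-z)\qquad\text{for }u_-\le z\le u .
\]
Since $\dot E(u_-)\ge0$, the right side is nonnegative for $0\le z\le u_-$. Evaluating it at $z=0$, and integrating it over $(0,u)$, we find
\[
\dot E-u\ddot E\ge0,\qquad E\le u\dot E-\tfrac12u^2\ddot E .
\]
Therefore
\begin{align*}
\dot A&=\dddot E+\frac{r-1}{u^3}\Big(3u^2\ddot E-(7-2r)u\dot E+4(2-r)E\Big)\\
&\le\dddot E-\frac{(r-1)(2r-1)}{u^2}\,\big(\dot E-u\ddot E\big)\le0 .\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{infl}
Let $u\in\cC$ and $t\in(0,\ell)$. If $(Gu)''(t)>0$, then $Gu(t)>u(t)$.
\end{lem}

\begin{proof}
By \eqref{classE}, $\dot E$ is positive on $(u_-,u_1]$ and strictly decreasing on $(u_1,u_+)$. So it has exactly one zero in $(u_-,u_+)$, and this zero lies beyond $u_1$. Thus every $u\in\cC$ has a single inflection point $\tau(u)\in(0,\ell)$, with $u''<0$ before it and $u''>0$ after it. Since $u''''=\frac12\dddot EE+\frac14\ddot E\dot E$, we also have $u''''\le0$ at $\tau(u)$.

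Let $y=R_\lambda u$. Then $y\in\cC$ and
\begin{equation}\label{step}
y-u=\lambda^{-2}y''.
\end{equation}
At $\tau(y)$ this gives $u''=-\lambda^{-2}y''''\ge0$. Hence
\begin{equation}\label{right}
\tau(R_\lambda u)\ge\tau(u).
\end{equation}

We next show that $(Nu)''(t)>0$ implies $Nu(t)>u(t)$. If $\gamma$ is an integer, this is \eqref{step}. Otherwise fix $j$ and put $y=R_{\lambda_j}u$ and $c=\alpha^2/\lambda_j^2\in(0,1)$. From the identity $R_\alpha=(c+(1-c)R_\alpha)R_{\lambda_j}$ and \eqref{mix} we get
\[
Nu=\sum_ig_i\big(c\,R_{\lambda_i}y+(1-c)R_{\lambda_i}R_\alpha y\big).
\]
By \eqref{right}, each term has nonpositive second derivative on $(0,\tau(y)]$. So $t>\tau(y)$, and \eqref{step} gives $R_{\lambda_j}u(t)>u(t)$. Averaging over $j$ yields $\widetilde Gu(t)>u(t)$. Finally $Nu-\widetilde Gu=\alpha^{-2}(Nu)''$ is positive at $t$, so $Nu(t)>u(t)$.

Now put $y_0=Nu$ and $y_i=R_{\alpha_i}y_{i-1}$, so that $y_{k-1}=Gu$. If $(Gu)''(t)>0$, then \eqref{right} gives $y_i''(t)>0$ for all $i$. Hence $y_{k-1}(t)>\dots>y_0(t)>u(t)$.
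\end{proof}

\begin{pro}\label{keylarge}
Let $\gamma\ge1$. Every solution $v\in\cC$ of \eqref{eq} satisfies \eqref{key}.
\end{pro}

\begin{proof}
By Lemma \ref{inv} we have $v^p\in\cC$, and $v=G(v^p)$. So by Lemma \ref{infl}, $v''>0$ implies $v>v^p$, that is $v<1$. Let $E$ and $u_1$ be associated with $v$, and recall that $\min v<1<\max v$. We have shown that $\dot E(1)\le0$. Hence $u_1<1$, and $\sigma=-\frac12\ddot E(1)$ is positive.

By \eqref{classE}, the function $\frac12\dot E(v)+\sigma(v-1)$ is nondecreasing for $v\le1$ and nonincreasing for $v\ge1$. Its maximum $\frac12\dot E(1)$ is nonpositive. Using the convexity of $v^{1-p}$ we conclude that
\[
v''\le\sigma(1-v)\le\sigma\,\frac{v^{1-p}-1}{p-1}.
\]
Since $(\log v)''<v''/v$ on $(0,\ell)$, this proves \eqref{key}.
\end{proof}

\subsection{The case $0<\gamma<1$}\label{small}

Here $\cC$ is the set of all unimodal functions, which is clearly preserved by $G$ and by powers. We assume $n\ge44$, so that
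\[
\eps:=2/\alpha\le2/21,\qquad p=1+\gamma\eps\le1+\eps .
\]
In this subsection, primes on functions of $t$ denote derivatives with respect to $\xi_0t$. This only changes the constant $\sigma$ in \eqref{key}. Put
\[
F(v)=\frac{v^p-v}{p-1},\qquad q(v)=F(v)-(v-1)\ge0 ,
\]
and for a solution $v$ let
\[
\theta=\theta(v)=(e^\eps-1)\max\,(q\circ v)''\ge0 .
\]

\begin{lem}\label{trap}
Every periodic solution of \eqref{eq} satisfies
\begin{equation}\label{two}
v''\le-F(v)+\theta\ \text{ everywhere},\qquad v''\ge-v^\eps F(v)\ \text{ wherever }v\le3 .
\end{equation}
Moreover $\Theta(4\xi_0^2)-p>p-1$.
\end{lem}

\begin{proof}
For $c>0$ define $x_c>-\alpha^2$ by $\Theta(x_c)=pc^{p-1}$, so that $x_1=\xi_0^2$. Put
\[
S_c(x)=\frac{x-x_c}{\Theta(x)-\Theta(x_c)} .
\]
By \eqref{pf},
\begin{equation}\label{dd}
\frac1{S_c(x)}=\sum_j\frac{b_j\beta_j^2}{(x_c+\beta_j^2)(x+\beta_j^2)}
\end{equation}
is a Stieltjes function of $y=x+\beta^2$. So $S_c$ is a complete Bernstein function of $y$ by \cite[Theorem 7.3]{ssv}, that is, a positive superposition of $1$, $y$ and the functions $y/(y+s)$, $s>0$. It follows that $S_c$ is concave, that $0\le S_c'(0)\le S_c(0)/\beta^2$, and that
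\[
S_c(-\partial_t^2)\,w=S_c(0)\,w-S_c'(0)\,m_c(w_{tt}),
\]
where $m_c$ is an average of the identity and of operators $R_\lambda$. Note that $m_c(w_{tt})\ge0$ at a global minimum of $w$, because $R_\lambda w_{tt}=\lambda^2(R_\lambda w-w)$.

Let $\Psi_c=v^p-c^p-pc^{p-1}(v-c)\ge0$. Then $(\Theta-\Theta(x_c))v=\Psi_c-(p-1)c^p$. We apply $S_c(-\partial_t^2)$ and use $x_c=S_c(0)(\Theta(x_c)-1)$ to obtain
\begin{equation}\label{id}
v_{tt}=-S_c(0)\,(v^p-v)+S_c'(0)\,m_c\big((\Psi_c)_{tt}\big).
\end{equation}

We now estimate $x_c$. For $-\alpha^2<x\le3\alpha^2$ the function $g(s)=1/(x+s^2)$ is convex on $[\alpha,\infty)$. Hence by \eqref{prod}
\[
\frac{\Theta'(x)}{\Theta(x)}=\sum_j\big(g(\alpha_j)-g(\alpha_j+2\gamma)\big)\ge\gamma\sum_j\big(g(\alpha_j)-g(\alpha_{j+1})\big)=\frac{\gamma}{x+\alpha^2}.
\]
Since $\Theta(x_1)=p\le e^{\gamma\eps}$, this gives $x_1\le(e^\eps-1)\alpha^2$. Consequently
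\[
\eta:=x_1S_1'(0)/S_1(0)\le e^\eps-1 .
\]
Since $\Theta(x_c)/\Theta(x_1)=c^{\gamma\eps}$ and $(3e)^\eps<4$, it also shows that for $c\le3$ the quotient $(x_c+\alpha^2)/(x_1+\alpha^2)$ lies between $1$ and $c^\eps$. By \eqref{dd}, so does $S_c(0)/S_1(0)$.

Observe that $S_1(0)=\xi_0^2/(p-1)$ and $\Psi_1=(p-1)\,q\circ v$. So \eqref{id} with $c=1$ reads
\[
v''=-F(v)+\eta\,m_1\big((q\circ v)''\big),
\]
which gives the first inequality in \eqref{two}. For the second, fix $t$ and take $c=v(t)$. Then $\Psi_c$ has a global minimum at $t$, and \eqref{id} gives $v''\ge-F(v)S_c(0)/S_1(0)\ge-v^\eps F(v)$ there.

Finally, the concavity of $S_1$ yields $\Theta(4x_1)-p=3x_1/S_1(4x_1)\ge3(p-1)/(1+4\eta)>p-1$.
\end{proof}

\begin{pro}\label{keysmall}
Let $v$ be a unimodal solution and $a=1-\min v\in(0,1)$. If $\theta\le a/5$, then $\theta<a^2/6$, $v<3$, $|v'|<2$, and \eqref{key} holds.
\end{pro}

\begin{proof}
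We regard $v'^2$ as a function of $v$. Its derivative is $2v''$, and it vanishes at $v=1-a$. We shall use that $F$ is convex, that $F(u)\ge u-1$, and that
\begin{equation}\label{Fb}
u^p(1-u)\le|F(u)|\le u\,|\log u|\le\sqrt u\,(1-u)\qquad\text{for }0<u\le1 .
\end{equation}

\smallskip\noindent
{\it Upper bounds.} Integrating $v''\le1-v+\theta$ gives $v'^2\le(a+\theta)^2-(1+\theta-v)^2$. Hence $|v'|\le a+\theta<2$ and $v\le1+a+2\theta<3$. For $v\le1$ we use \eqref{Fb} instead. Since $a^2-(1-v)^2\le a^2v(2-v)$ and $v-1+a\le av$, we get
\[
\frac{v'^2}{v}\le\frac{\sqrt v\,\big(a^2-(1-v)^2\big)+2\theta(v-1+a)}{v}\le a^2\sqrt v\,(2-v)+2a\theta\le1.1\,a^2+2a\theta .
\]
Next we estimate
\[
(q\circ v)''=\frac{pF(v)}{v}\,v''+pv^{p-2}v'^2 .
\]
Where $v\le1$ we have $F\le0\le v''$ by \eqref{two}, so this is at most $p(1.1\,a^2+2a\theta)$. Where $v\ge1$ it is at most
\[
\frac pv\,F(\theta-F)+p(a+\theta)^2\le p\Big(\frac{\theta^2}{4}+(a+\theta)^2\Big)\le p\,(a^2+2.25\,a\theta).
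\]
As $p(e^\eps-1)<0.11$, we obtain $\theta\le0.11\,(1.1\,a^2+2.25\,\theta)$. Thus $\theta<a^2/6$.

\smallskip\noindent
{\it Lower bounds.} Inequality \eqref{key} with $\sigma=1$ says that $v''<v'^2/v-v^{-p}F(v)$. By \eqref{two} it therefore suffices to prove that
\[
Z:=\frac{v'^2}{v}+F(v)\,(1-v^{-p})\ge\frac{a^2}6 .
\]
Substituting $u=1-as$, we see that
\[
b:=2\int_{1-a}^1u^{1+2\eps}(1-u)\,du\ge2a^2\int_0^1s(1-s)^{1+2\eps}ds=\frac{2a^2}{(2+2\eps)(3+2\eps)}\ge0.28\,a^2 .
\]
Let $v\le1$. By \eqref{two} and \eqref{Fb},
\[
v'^2\ge2\int_{1-a}^vu^{1+2\eps}(1-u)\,du,\qquad F(v)(1-v^{-p})\ge(1-v)^2=2\int_v^1(1-u)\,du .
\]
Hence $Z\ge b$. We also see that $v'^2\ge b$ at $v=1$.

Let $v\ge1$. Then $F(v)(1-v^{-p})\ge F(v)(v-1)/v\ge(v-1)^2/v$. If $v\ge1+a/2$, this is at least $a^2/6$. If $v\le1+a/2$, then \eqref{two} and the convexity of $F$ give $v'^2\ge b-v^\eps F(v)(v-1)$. So $v^{1+\eps}Z\ge b$, and $Z\ge0.28\,a^2/1.56>a^2/6$.
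\end{proof}

\section{The conformal infinities $S^1\times S^{n-1}$}\label{last}

In this section we assume \eqref{H} and prove the two theorems. We call a solution \emph{admissible} if it belongs to $\cC$ and, in case $\gamma<1$, also satisfies $\theta\le a/5$. Propositions \ref{nd}, \ref{keylarge} and \ref{keysmall} combine to
\begin{equation}\label{gap}
v\ \text{admissible and }\ \Lambda(v)\ge p\quad\Longrightarrow\quad\Lambda(v)>p .
\end{equation}

\subsection{The curve of Delaunay solutions}

We use the variable $s=2\pi t/L$ and work in the space $\mathcal H$ of even functions in $H^5(\R/2\pi\Z)$. The operator $G=G_L$ is compact on $\mathcal H$ and depends smoothly on $L$. Positive solutions of $v=G_L(v^p)$ in $\mathcal H$ are smooth.

\begin{lem}\label{start}
For $L$ in some interval $(L_0,L_0+\delta_0)$ there is a smooth curve of admissible solutions $v_L$ with $\Lambda(v_L)>p$, and $v_L\to1$ as $L\downarrow L_0$.
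\end{lem}

\begin{proof}
At $L=L_0$ the even kernel of $\Theta-p$ is spanned by $\cos s$. The corresponding eigenvalue $\Theta(4\pi^2/L^2)-p$ has negative derivative in $L$. The Crandall-Rabinowitz theorem \cite{cr1} gives a smooth curve of solutions depending on a small parameter $\delta$, and comparing coefficients in \eqref{eq} yields
\[
v=1+\delta\cos s+\delta^2\Big(-\frac p4+e_2\cos2s\Big)+O(\delta^3),\qquad e_2=\frac{p(p-1)}{4\,(\Theta(4\xi_0^2)-p)},
\]
\[
\Theta(4\pi^2/L^2)=p-\frac{p(p-1)}{8}\,(p+2-4e_2)\,\delta^2+O(\delta^3).
\]
We have $\Theta(4\xi_0^2)-p>p-1$, by the convexity of $\Theta$ if $\gamma\ge1$ and by Lemma \ref{trap} if $\gamma<1$. So $0<4e_2<p$, and $L$ increases with small $\delta>0$. By the exchange of stability \cite{cr2}, the small even eigenvalue of $\cL$ is positive. Hence $\Lambda(v)>p$.

For small $\delta>0$ the function $v$ is unimodal, and
\[
v_{sss}/v_s=-1-12\,e_2\,\delta\cos s+O(\delta^2).
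\]
The remainder is smooth, even and $2\pi$-periodic, so its derivative is $O(\delta^2)\sin s$. Thus $v_{sss}/v_s$ increases on $(0,\pi)$, which is \eqref{class}. If $\gamma<1$, then $\theta=O(\delta^2)$ and $a=\delta+O(\delta^2)$. So $v$ is admissible in both cases.
\end{proof}

\begin{lem}\label{open}
Let $v$ be an admissible solution of period $L_1$ with $\Lambda(v)>p$. Then the even solutions near $(L_1,v)$ form a smooth curve $L\mapsto v_L$. For $L$ near $L_1$ they are admissible and satisfy $\Lambda(v_L)>p$.
\end{lem}

\begin{proof}
The curve is given by the implicit function theorem. By continuity its members are nonconstant and satisfy $\Lambda(v_L)>p$. To see that they lie in $\cC$, consider the normalized iteration
\[
\Phi_L(u)=\frac{G_L(u^p)}{\text{mean of }G_L(u^p)} .
\]
The function $u_L=v_L/(\text{mean of }v_L)$ is a fixed point of $\Phi_L$. The derivative of $\Phi_{L_1}$ at $u_{L_1}$ annihilates $v$, and on $\mathcal H/\R v$ it induces the same map as $w\mapsto G_{L_1}(pv^{p-1}w)$. Its spectral radius is therefore $p/\Lambda(v)<1$. So in an equivalent norm on $\mathcal H$, and for all $L$ close to $L_1$, the map $\Phi_L$ is a contraction of a fixed ball around $u_{L_1}$.

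The iterates $\Phi_L^j(u_{L_1})$ thus converge to $u_L$ in $C^3$. They all belong to $\cC$, because $u_{L_1}$ does and $\Phi_L$ preserves $\cC$. Hence $v_L$ is nonincreasing on the half period, so it is unimodal, and $v_L\in\cC$. If $\gamma<1$, then $\theta<a/5$ at $v$ by Proposition \ref{keysmall}, and this persists for $L$ near $L_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $(L_0,L_1)$ be the maximal interval to which the curve of Lemma \ref{start} extends as a smooth curve of admissible solutions with $\Lambda(v_L)>p$. Suppose that $L_1<\infty$.

The functions $v_L$ are bounded in $C^1$ and bounded away from zero, uniformly in $L<L_1$. Indeed, for $\gamma\ge1$, \eqref{fac} shows that the kernel of $G_L$ is Lipschitz and lies between two positive constants, while $\min v_L<1<\max v_L$. For $\gamma<1$, the $C^1$ bound is contained in Proposition \ref{keysmall}. Together with $\max v_L>1$ and $G\ge g_0R_\alpha$ it gives the lower bound.

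Since $G_L$ gains $2\gamma$ derivatives, we obtain uniform bounds in every Sobolev space. Along a sequence $L\uparrow L_1$, the functions $v_L$ converge smoothly to an even solution $v$ with $\Lambda(v)\ge p$. It is not constant, because $\Lambda(1)=\Theta(4\pi^2/L_1^2)<p$. So it is unimodal, and admissibility passes to the limit. By \eqref{gap} we have $\Lambda(v)>p$, and Lemma \ref{open} extends the curve beyond $L_1$. This contradiction shows that $L_1=\infty$, which proves (i) and (ii).

The translates of the $v_L$ form a connected subset of $\cD$. It is closed in $\cD$, since $v_L$ tends to a constant as $L\downarrow L_0$. To see that it is open, take an element of $\cD$ close to $v_{L'}$. After a translation, its difference from $v_{L'}$ is orthogonal to $\partial_sv_{L'}$. By (ii) and the implicit function theorem, this slice contains at most one nearby solution for each period. The curve already provides one. This proves (iii).
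\end{proof}

\subsection{The solution set of the fractional Yamabe problem}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $w>0$ solve \eqref{yam} on $M_L$. The inverse of $P_h^\gamma$ is induced by the Riesz potential. So $c>0$, and a constant multiple of
\[
u(x)=|x|^{-\alpha}\,w(\log|x|,\,x/|x|)
\]
solves
\[
u(x)=\int_{\R^n}|x-y|^{2\gamma-n}u(y)^p\,dy\qquad\text{on }\R^n\setminus\{0\}.
\]
By Chen-Li-Ou \cite{clo}, every smooth positive solution of this equation with a non-removable singularity at the origin is radial. Hence a multiple of $w$ is an $L$-periodic solution $v$ of \eqref{eq}.

If $v$ is not constant, it lies in $\cD$ and has least period $L/k$ for some integer $k\ge1$. By (A) and Theorem \ref{t1} (iii), the set $\cD$ consists of the translates of our curve. So $L/k>L_0$, and $v$ is a translate of $v_{L/k}$. Conversely, each of these functions is a solution on $M_L$, and they have different least periods. This gives the list and the count.

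At a minimizer, $\cL$ has Morse index at most one on $L$-periodic functions. This fails for the constant solution when $L>L_0$, as both $1$ and $\cos(2\pi t/L)$ are then negative directions. For $v=v_{L/k}$ with $k\ge2$, the odd eigenfunction $v'$ of \eqref{eig} changes sign on $(0,L/2)$. So the lowest odd eigenvalue is less than $p$, and together with the even eigenvalue $1$ this gives index at least two. The proof is complete.
\end{proof}

\end{document}
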